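\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Scaling Limits of Positive Genus Quadrangulations\\
by Comparison with Plane Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bettinelli: uniform bipartite
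quadrangulations of genus $g$ with $n$ faces, with distances divided by
$n^{1/4}$, have subsequential limits in the Gromov-Hausdorff topology, and
each limit has Hausdorff dimension $4$ almost surely.

Following Chapuy, we obtain the well-labeled $g$-tree coding the
quadrangulation from a plane tree by $g$ gluings. The two quantities that
control distances from above and from below are hardly affected by a gluing,
and the Cauchy-Schwarz inequality carries their estimates from genus $0$ to
genus $g$. The planar estimates are proved from simple random walk bounds.
Neither the decomposition into schemes nor any Brownian process is needed.

\medskip\noindent\textbf{Key words:} random map, random tree, unicellular map,
Gromov-Hausdorff topology, Hausdorff dimension.

\medskip\noindent\textbf{AMS Subject Classification:} 60F17, 60C05.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

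This paper is about the large-scale geometry of random maps on a fixed surface.
A map of genus~$g$ is a finite graph drawn on the closed orientable surface of
genus $g$ so as to cut it into discs, called faces. Two maps are identified if
they differ by an orientation-preserving homeomorphism. Our maps are rooted,
that is, they carry a distinguished oriented edge. A quadrangulation is a map
in which each face has four sides.

In the planar case, Chassaing and Schaeffer \cite{CS} found that distances in a
uniform quadrangulation with $n$ faces are of order $n^{1/4}$. Le~Gall
\cite{LG07} proved that the rescaled metric spaces have subsequential limits,
all of Hausdorff dimension $4$. Uniqueness of the limit was later obtained by
Le~Gall \cite{LG13} and Miermont \cite{Mi13}.

In positive genus, Chapuy, Marcus, and Schaeffer \cite{CMS} coded bipartite
quadrangulations by labeled maps with one face. Miermont \cite{Mi09} proved
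relative compactness for Boltzmann quadrangulations, and Bettinelli \cite{Be10}
extended the above result of \cite{LG07} to uniform quadrangulations of any
genus. His proof cuts the one-face map into a scheme, forests, and Motzkin
bridges. It finds the joint limit of their sizes by local limit theorems, proves
that the pieces converge to Brownian bridges and to snakes driven by
first-passage bridges, and reads the dimension from these processes. The same
decomposition underlies the study of the topology of the limits \cite{Be12},
and it was adapted to toroidal triangulations in \cite{BHL}. Bettinelli and
Miermont \cite{BM} have since shown that no subsequence is needed. Their work
gives another route to the dimension, but it builds on the convergence to the
Brownian sphere and disk.

The earlier work closest to ours is that of Chapuy \cite{Ch10,Ch11}, who showed
how to raise the genus of a one-face map by gluing three vertices. In
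\cite{Ch10}, he deduced that the limiting profile and radius in genus $g$ are
the planar ones, biased by the $g$-th power of $\int f_{\mathrm{ISE}}^3$, where
$f_{\mathrm{ISE}}$ is the limiting density of labels in a plane tree. A gluing
exchanges two arcs of the contour; F\'eray, Louf, and Th\'evenin \cite{FLT} used
an exchange of this kind to find the scaling limit of factorizations of a cycle
in fixed genus. We show here that a crude, one-sided form of Chapuy's bias
suffices for the whole of Bettinelli's theorem.

\subsection{Main results}

Fix $g\ge1$ and let $\Q_n$ be the set of rooted bipartite quadrangulations of
genus $g$ with $n$ faces. We write $V(\q)$ for the vertex set of $\q$ and $d_\q$
for its graph distance. Set $\gamma:=(8/9)^{1/4}$; this customary constant plays
no role in the proof.

\begin{thm}[{\cite[Theorem 1]{Be10}}]\label{main}
Let $\q_n$ be uniform in $\Q_n$. Every increasing sequence of integers has a
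subsequence along which
\[
\Big(V(\q_n),\ \frac{1}{\gamma n^{1/4}}\,d_{\q_n}\Big)
\]
converges in distribution, for the Gromov-Hausdorff topology, to a random
compact metric space $(\q_\infty,d_\infty)$. Every such limit has Hausdorff
dimension $4$ almost surely.
\end{thm}

The only result on maps that we use without proof, apart from Euler's formula
and the coding of plane trees by Dyck paths, is the bijection of \cite{CMS}.
From probability theory we use textbook random walk bounds and the theorems of
Kolmogorov, Prokhorov, and Skorokhod. In particular, neither the planar case of
Theorem~\ref{main} nor the asymptotic number of maps is assumed.

Section~\ref{secCMS} recalls the bijection and bounds distances by two
quantities: a H\"older constant $H_\beta$ of the labels, and the proportion
$U_{m,r}$ of corners that are not enclosed in a small ``pocket.''
Section~\ref{secdec} shows that both are stable under gluing. We estimate them
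for plane trees in Section~\ref{secplane}, together with the number of possible
gluings, and pass to genus $g$ in Section~\ref{sectransfer}.
Section~\ref{secproof} concludes.

The proof is short because it needs only inequalities. It therefore does not
describe the limit of the label process, as \cite{Be10} does. It gives the order
of magnitude of $|\Q_n|$, but not the formula of \cite{CMS} for the leading
constant, which is rederived in \cite{Be10}.

We write $\ent ij:=[i,j]\cap\Z$. The letter $K$ denotes a positive constant that
may change from line to line. It may depend on $g$ and on the exponents
$\beta,p,\kappa$ introduced below, and on nothing else.

\section{The Chapuy-Marcus-Schaeffer bijection}\label{secCMS}

A \textbf{$g$-tree} is a map of genus $g$ with one face. If it has $n$ edges, it
is a $2n$-gon whose sides are glued in pairs. Number the sides
$0,\dots,2n-1$ from the root, and call \textbf{corner} $i$ the starting point of
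side $i$. Any other integer stands for the corner congruent to it modulo $2n$.
The pairing is an involution $\alpha$ without fixed points, and it identifies
corner $i$ with corner $\alpha(i)+1$. The vertices are thus the cycles of
\[
\sigma:=\varphi\circ\alpha,\qquad\text{where }\varphi(i):=i+1 \bmod 2n.
\]
Every pairing defines a one-face map, and by Euler's formula its genus is $g$ if
and only if $\sigma$ has $n+1-2g$ cycles.

\begin{defi}
A \textbf{well-labeled $g$-tree} is a pair $\t=(\alpha,L)$, where $\alpha$ is a
$g$-tree and $L$ is an integer-valued function on corners such that
$L\circ\sigma=L$, $|L\circ\varphi-L|\le1$, and $L(0)=0$. We write $\T_n^g$ for the
set of those with $n$ edges, and $\t(i)$ for the vertex containing corner $i$.
\end{defi}

Given $\t\in\T^g_n$, add a vertex $v_\bullet$ with label $\min L-1$. The
\textbf{successor} of a corner $i$ is the least $k>i$ with $L(k)=L(i)-1$, or
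$v_\bullet$ if $L(i)=\min L$. Draw an arc from each of the $2n$ corners to its
successor, and erase the edges of $\t$. By
\cite[Corollary~2]{CMS}, the resulting graph is that of a bipartite
quadrangulation $\q$, and this construction, with a sign to orient the root, is a
bijection from $\T_n^g\times\{-1,1\}$ onto the set of pairs $(\q,v_\bullet)$ with
$\q\in\Q_n$ and $v_\bullet\in V(\q)$. All elements of $\Q_n$ have $n+2-2g$
vertices, so $\q$ is uniform when $\t$ is.

Let $d(i,j):=d_\q(\t(i),\t(j))$. We need two classical bounds on $d$. The upper
bound is found in \cite{LG07,Mi09}. The lower bound is a form of the cactus bound
\cite{CLM}, used for the same purpose in \cite{LM11,Be10}.

\begin{defi}
A \textbf{pocket} is an interval of corners $\ent uv$, with $0\le v-u<2n$ and
$\t(u)=\t(v)$, such that every vertex other than $\t(u)$ has either all or none
of its corners in $\ent uv$. The vertex $\t(u)$ is its \textbf{mouth}.
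\end{defi}

In a plane tree, any two corners of the same vertex delimit a pocket, since the
contour explores whole branches between them.

\begin{lem}\label{dist}
\begin{enumerate}[(i)]
\item For $i\le j$, we have $d(i,j)\le L(i)+L(j)-2\min_{\ent ij}L+2$.
\item If a pocket $\ent uv$ contains the corner $i$ but not the corner $j$, then
$d(i,j)\ge L(i)-L(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mu:=\min_{\ent ij}L$. The steps of $L$ are at most $1$ in size, so
taking successors $L(i)-\mu+1$ times from $i$ leads to the least $k>i$ with
$L(k)=\mu-1$, or to $v_\bullet$ if there is none. Such a $k$ exceeds $j$, so taking
successors $L(j)-\mu+1$ times from $j$ leads to the same place.

(ii) Labels change by $1$ along each arc. It is thus enough to show that no path
from $\t(i)$ to $\t(j)$ in $\q$ has all its labels greater than $L(u)$. Such a path
would avoid $v_\bullet$ and the mouth, so each of its vertices would have all or
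none of its corners in the pocket. Each of its arcs joins a corner $k$ to its
successor $k'$, and $L\ge L(k')>L(u)$ on $\ent k{k'}$. This interval contains
neither the corner $u$ nor the corner $v$, so $k$ and $k'$ are both inside or both
outside the pocket. Following the path, we would find that $j$ is in the pocket.
\end{proof}

This leads to two functions of $\t$. For $0<\beta<1/4$, let
\[
H_\beta:=\max_{0\le i<j\le 2n}\ \frac{|L(j)-L(i)|}{n^{1/4}}
\Big(\frac{2n}{j-i}\Big)^{\beta}.
\]
For an integer $1\le m\le n/2$ and a real number $r\ge1$, say that a corner $i$ is
\textbf{$(m,r)$-trapped} if there is a pocket $\ent uv$ with
\[
i-m\le u\le i\le v\le i+m\qquad\text{and}\qquad L(u)\le L(i)-r.
\]
In that case, $d(i,j)\ge r$ for every corner $j$ outside $\ent{i-m}{i+m}$. Let
$U_{m,r}\in[0,1]$ be the proportion of corners that are not $(m,r)$-trapped.

\section{Decomposition of a $g$-tree into gluings}\label{secdec}

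\subsection{Gluing three vertices}

The operation below and Lemma~\ref{chapuy} are due to Chapuy \cite{Ch11}. We need
only a small part of his bijection, and we include its proof.

Let $0\le a<b<c<2n$ be three corners with the same label. The \textbf{exchange} at
$a,b,c$ rearranges the sides of the polygon in the order
\begin{equation}\label{order}
\ent0{a-1},\quad \ent b{c-1},\quad \ent a{b-1},\quad \ent c{2n-1}.
\end{equation}
Each side keeps its partner, its starting corner, and the label of this corner.
We go on calling sides and corners by their old names. If $\tau$ is the cycle
$a\mapsto b\mapsto c\mapsto a$, then $\varphi$ becomes $\tau\varphi$, and hence
$\sigma$ becomes $\tau\sigma$. The new first corner is $\tau(0)$. Since
$L\circ\tau=L$, the result is again well-labeled. An exchange is undone by the
exchange at the same three corners. Two cases will occur.
\begin{itemize}
\item If $a,b,c$ lie in three different cycles of $\sigma$, these merge into one
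cycle of $\tau\sigma$. The genus increases by $1$, and we call the exchange a
\textbf{gluing}.
\item If they lie in one cycle of $\sigma$, in the cyclic order $a,c,b$, this
cycle splits into three, containing $a$, $b$, and $c$ respectively. The genus
decreases by $1$, and the inverse exchange is a gluing.
\end{itemize}
A gluing is \textbf{canonical} if each of $a,b,c$ is the first corner of its
vertex. Any three vertices with the same label define one canonical gluing.

\begin{lem}[\cite{Ch11}]\label{chapuy}
Let $h\ge1$. Every element of $\T_n^h$ is obtained from an element of
$\T_n^{h-1}$ by a gluing. It is obtained from at most $2h$ pairs made of an element
of $\T_n^{h-1}$ and a canonical gluing.
\end{lem}

\begin{proof}
Call a corner $j\in\ent0{2n-1}$ a \textbf{trisection} if $j\le\sigma^{-1}(j)$ and
$j$ is not the first corner of its vertex. If $i<i'$ are paired sides, then
$\sigma(i')=i+1\le i'$, whereas $\sigma(i)\le i$ exactly when $i'=2n-1$. So
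$n+1$ corners satisfy $j\le\sigma^{-1}(j)$. They include the first corners of the
$n+1-2h$ vertices, and thus an $h$-tree has exactly $2h$ trisections.

Let $b$ be a trisection, $a$ the first corner of its vertex, and
$c:=\sigma^{-1}(b)$. Then $a<b<c$, and the cyclic order under $\sigma$ is $a,c,b$.
We are in the second case above, which proves the first claim.

Now consider a canonical gluing at $a<b<c$, and let $V_a,V_b,V_c$ be the three
vertices before gluing. Starting from $b$, the merged cycle of $\tau\sigma$ runs
through $V_b$, then through $V_c$ from $c$, then through $V_a$ from $a$. In the new
order \eqref{order}:
\begin{itemize}
\item $b$ is the first corner of the merged vertex, as this vertex is contained in
$\ent a{2n-1}$;
\item $a$ is a trisection, as its predecessor in the cycle lies in
$V_c\subset\ent c{2n-1}$;
\item the corners met in the cycle from $b$ until just before $a$ form
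$V_b\cup V_c\subset\ent b{2n-1}$, and $c$ is the first of them to come after $a$.
\end{itemize}
So the glued map and one of its $2h$ trisections determine the three corners, and
hence the map before gluing.
\end{proof}

\subsection{Effect of a gluing}

Let $N(x)$ be the number of corners with label $x$. The number of gluings that
can be performed on $\t$ is at most
\[
W:=\sum_{x\in\Z}N(x)^3 .
\]

\begin{lem}\label{stable}
If $\t$ is obtained from $\t'$ by a gluing, then $W$ and $\max|L|$ are the same for
$\t$ and $\t'$, and
\[
H_\beta(\t)\le4H_\beta(\t'),\qquad U_{m,r}(\t)\le U_{m,r}(\t')+\frac{5m}n .
\]
\end{lem}

\begin{proof}
The labels of the corners are only permuted, which gives the first claim. Since
$L(a)=L(b)=L(c)$, the path $(L(i))_{0\le i\le2n}$ of $\t$ is a concatenation of four
pieces of that of $\t'$, which gives the bound on $H_\beta$.

Let $i$ be trapped in $\t'$, and suppose that $\ent{i-m}{i+m}$ contains none of the
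corners $a,b,c$. The corners of this interval are still consecutive in $\t$. Each of
the three glued vertices has a corner outside the pocket trapping $i$, so it is
the mouth or has no corner in the pocket. The pocket is therefore still a pocket,
and $i$ is trapped in $\t$. We have excluded at most $3(2m+1)\le10m$ of the $2n$
corners.
\end{proof}

\section{Estimates for a uniform well-labeled plane tree}\label{secplane}

\subsection{Preliminaries}

Let $\P_h$ and $\E_h$ refer to the uniform law on $\T_n^h$. Under $\P_0$, the tree is
a uniform plane tree and, given the tree, the label increments along its edges are
independent and uniform in $\{-1,0,1\}$. This law is invariant under
\textbf{rotation}, that is, under moving the root to corner $k$ and subtracting
$L(k)$ from all labels. Let $C(i)$ be the distance in the tree from $\t(0)$ to $\t(i)$.
The contour function $(C(i))_{0\le i\le2n}$ is uniform among the $\Cat_n$ Dyck paths
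of length $2n$, where $\Cat_n\asymp4^n(n+1)^{-3/2}$.

Let $S$ be a simple random walk and $M$ a walk with steps uniform in $\{-1,0,1\}$,
both started at~$0$. For $\Sigma=S$ or $M$, integers $k,x\ge0$, and $p>0$, we have the
standard bounds
\begin{gather}
\E\Big[\max_{j\le k}|\Sigma_j|^p\Big]\le Kk^{p/2},\qquad
\sup_{z\in\Z}\P(\Sigma_k=z)\le\frac K{\sqrt{1+k}},\label{rw}\\
\P\Big(\max_{j\le k}\Sigma_j=x\Big)=\P\big(\Sigma_k\in\{x,x+1\}\big)
\le\frac K{\sqrt{1+k}},\label{refl}
\end{gather}
the equality being the reflection principle.

The next lemma removes the conditioning from the middle half of the contour. By
rotation, this will be enough. Set $\nu:=\lfloor n/2\rfloor$. The window
$\ent\nu{2n-\nu}$ contains $\ent\nu{\nu+n}$, as well as $\ent{n-m}{n+m}$ for $m\le n/2$.

\begin{lem}\label{window}
For every function $F\ge0$,
\[
\E_0\Big[F\big((C(\nu+i)-C(\nu))_{0\le i\le2n-2\nu}\big)\Big]
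\le K\,\E\Big[F\big((S_i)_{0\le i\le2n-2\nu}\big)\Big].
\]
\end{lem}

\begin{proof}
Let $w_x$ count the nonnegative paths with $\nu$ steps $\pm1$ from $0$ to $x$.
Prescribe the steps in the window, and let $z$ be their sum. By the Cauchy-Schwarz
inequality, the number of Dyck paths with these steps is at most
$\sum_xw_xw_{x+z}\le\sum_xw_x^2=\Cat_\nu$. Finally,
$\Cat_\nu/\Cat_n\le K2^{-(2n-2\nu)}$.
\end{proof}

\subsection{Result}

\begin{prop}\label{plane}
For $0<\beta<1/4$, integers $p\ge1$ and $1\le m\le n/2$, and $r\ge1$,
\[
\text{(i)}\ \ \E_0[H_\beta^2]\le K,\qquad
\text{(ii)}\ \ \E_0[U_{m,r}]\le K\Big(\frac{r^4}m\Big)^{1/8},\qquad
\text{(iii)}\ \ \E_0[W^p]\le Kn^{5p/2}.
\]
\end{prop}

Part (i) is the usual tightness estimate for labels, with its usual proof by
moments (see \cite{LM12}). Concerning (iii), much finer results on the number of
vertices with a given label are in \cite{BJ,DJ}.

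\begin{proof}
(i) Let $1\le k\le n$ and $p>4$. Given the tree, $L(\nu+k)-L(\nu)$ has the law of
$M_\Delta$, where
\[
\Delta:=C(\nu)+C(\nu+k)-2\min_{\ent\nu{\nu+k}}C
\le3\max_{j\le k}|C(\nu+j)-C(\nu)|
\]
is the tree distance between the two corners. By rotation, \eqref{rw}, and
Lemma~\ref{window}, for every $i$,
\[
\E_0\big[|L(i+k)-L(i)|^p\big]\le K\,\E_0[\Delta^{p/2}]\le Kk^{p/4}.
\]
By periodicity this extends to $k\le2n$. Interpolate $L$ linearly and let
$X_s:=n^{-1/4}L(2ns)$. Then $\E_0[|X_s-X_t|^p]\le K|s-t|^{p/4}$ for all
$s,t\in[0,1]$. Under this hypothesis, Kolmogorov's criterion
\cite[Theorem~I.2.1]{RY} bounds the $p$-th moment of the $\beta$-H\"older constant of
$X$ in terms of $K,p,\beta$ only, provided $\beta<1/4-1/p$. It remains to take $p$
large.

\medskip
(ii) By rotation, $\E_0[U_{m,r}]$ is the probability that corner $n$ is not trapped.
Let $y\ge1$ be an integer. By Lemma~\ref{window} and \eqref{refl}, outside an event
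of probability at most $Ky/\sqrt m$, the contour takes the value $C(n)-y$ both on
$\ent{n-m}n$ and on $\ent n{n+m}$. Then each of the $y$ nearest strict ancestors of
$\t(n)$ has a corner in both intervals, and these two corners delimit a pocket.

Given the tree, the labels of these ancestors, minus $L(n)$, have the law of
$(M_1,\dots,M_y)$. By \eqref{refl}, they all exceed $-r$ with probability at most
$Kr/\sqrt y$. Hence
\[
\E_0[U_{m,r}]\le K\Big(\frac y{\sqrt m}+\frac r{\sqrt y}\Big).
\]
We may assume that $r^4\le m$, and the choice $y=\lceil rm^{1/4}\rceil$ gives (ii).

\medskip
(iii) Let $q:=2p+1$. Fix $\nu\le i_1\le\dots\le i_q<\nu+n$ and set
\[
y_j:=C(i_j)-\min_{\ent{i_{j-1}}{i_j}}C,\qquad 2\le j\le q.
\]
The last $y_j$ edges of the path from the root to $\t(i_j)$ are not visited by the
contour before time $i_{j-1}$. Given the tree, condition on the increments along all
other edges. This fixes $L(i_1),\dots,L(i_{j-1})$, and $L(i_j)$ is then a translate of
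$M_{y_j}$. So \eqref{rw} gives
\[
\P_0\big(L(i_1)=\dots=L(i_q)\big)\le K\,\E_0\Big[\prod_{j=2}^q(1+y_j)^{-1/2}\Big].
\]
By Lemma~\ref{window}, we may replace the contour by a simple random walk on the
right. The $y_j$ then become independent and, by time reversal, $y_j$ has the law of
$\max_{i\le k}S_i$ with $k=i_j-i_{j-1}$. Using \eqref{refl} for the values up to
$\sqrt k$, we get
\[
\E\big[(1+y_j)^{-1/2}\big]
\le\frac K{\sqrt{1+k}}\sum_{0\le x\le\sqrt k}(1+x)^{-1/2}+(1+\sqrt k)^{-1/2}
\le K(1+k)^{-1/4}.
\]
Let $N'(x)$ count the corners of $\ent\nu{\nu+n-1}$ with label $x$. Then
$\sum_xN'(x)^q$ counts the $q$-tuples of such corners with equal labels. Sorting the
tuple and summing over $i_1$ and the gaps yields
\[
\E_0\Big[\sum_xN'(x)^q\Big]\le K\,q!\,n\Big(\sum_{k=0}^{n-1}(1+k)^{-1/4}\Big)^{2p}
\le Kn^{1+3p/2}.
\]
By rotation the same bound holds for $N-N'$, and hence for $N$. Finally, Jensen's
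inequality for the probability weights $N(x)/2n$ gives
$W^p\le(2n)^{p-1}\sum_xN(x)^{2p+1}$, and (iii) follows.
\end{proof}

\section{Estimates for a uniform well-labeled $g$-tree}\label{sectransfer}

\begin{prop}\label{genus}
For all large enough $n$, for $0<\beta<1/4$, $1\le m\le n/2$, and $r\ge1$,
\[
\E_g[H_\beta]\le K\qquad\text{and}\qquad
\E_g[U_{m,r}]\le K\Big(\frac{r^4}m\Big)^{1/16}+K\,\frac mn .
\]
\end{prop}

\begin{proof}
1) We first show that
\begin{equation}\label{count}
|\T_n^g|\ge K^{-1}n^{5g/2}\,|\T_n^0| .
\end{equation}
Since $\max|L|\le H_{1/8}\,n^{1/4}$, Proposition~\ref{plane}(i) gives a constant
$R\ge1$ such that $\max|L|\le Rn^{1/4}$ for at least half of the elements of $\T^0_n$.
Let $A_h$ be the number of elements of $\T_n^h$ satisfying this inequality. For $h<g$
and $n$ large, such an element has at least $n/2$ vertices and at most $3Rn^{1/4}$
different labels. If $v_x$ is its number of vertices with label $x$, then by H\"older's
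inequality its number of canonical gluings is
\[
\sum_x\binom{v_x}3\ge\frac16\sum_x(v_x-2)_+^3
\ge\frac{(n/2-6Rn^{1/4})^3}{6\,(3Rn^{1/4})^2}\ge K^{-1}n^{5/2}.
\]
Gluings preserve $\max|L|$, so Lemma~\ref{chapuy} gives
$2(h+1)A_{h+1}\ge K^{-1}n^{5/2}A_h$. This proves \eqref{count}.

\medskip
2) Let $F$ and $G$ be nonnegative functions on $\T_n^g$ and $\T_n^0$ such that
$F(\t)\le G(\t_0)$ whenever $\t$ is obtained from $\t_0$ by $g$ successive gluings. By
Lemma~\ref{chapuy}, every $\t$ is obtained in this way. Gluings preserve $W$, so each
$\t_0$ produces at most $W(\t_0)^g$ maps. Therefore, by \eqref{count}, the
Cauchy-Schwarz inequality, and Proposition~\ref{plane}(iii),
\begin{equation}\label{CS}
\E_g[F]\le\frac{|\T_n^0|}{|\T_n^g|}\,\E_0[W^gG]
\le Kn^{-5g/2}\,\E_0[W^{2g}]^{1/2}\,\E_0[G^2]^{1/2}\le K\,\E_0[G^2]^{1/2}.
\end{equation}
By Lemma~\ref{stable}, this applies to $(F,G)=(H_\beta,\,4^gH_\beta)$ and to
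$(F,G)=(U_{m,r},\,U_{m,r}+5gm/n)$. We conclude by Proposition~\ref{plane}(i) and (ii),
since $U_{m,r}^2\le U_{m,r}$.
\end{proof}

\begin{rem}
With $F=G=1$, the first inequality of \eqref{CS} shows that \eqref{count} is sharp up
to a constant. As $|\T_n^0|=3^n\Cat_n$, we recover the known order of magnitude
$|\Q_n|\asymp n^{5(g-1)/2}\,12^n$.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{secproof}

The passage to the limit follows Le~Gall's method \cite{LG07}: we view the distance
as a random continuous function on the unit square.

\subsection{Tightness of the distance processes}

Let $\t_n$ be uniform in $\T_n^g$ and let $\q_n$ be the associated quadrangulation.
Define
\[
D_n\Big(\frac i{2n},\frac j{2n}\Big):=\frac{d(i,j)}{\gamma n^{1/4}},
\qquad 0\le i,j\le2n,
\]
and extend $D_n$ to $[0,1]^2$ by bilinear interpolation. Let $0<\beta<1/4$. For grid
points $s\ne s'$ we have $2n^{-1/4}\le3|s-s'|^\beta$. So Lemma~\ref{dist}(i) and the
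triangle inequality give, for all grid points $s,s',t$,
\[
|D_n(s,t)-D_n(s',t)|\le D_n(s,s')\le\gamma^{-1}(2H_\beta+3)\,|s-s'|^\beta .
\]
The same holds in the second variable, and interpolation multiplies these H\"older
constants by at most~$3$. Writing $\|\cdot\|_\beta$ for the $\beta$-H\"older seminorm
on $[0,1]^2$, we obtain from Proposition~\ref{genus} that, for $n$ large,
\begin{equation}\label{holder}
\E\big[\|D_n\|_\beta\big]\le K.
\end{equation}
As $D_n(0,0)=0$, the Arzel\`a-Ascoli theorem shows that the laws of the $D_n$ are tight
on $\mathcal C([0,1]^2,\R)$.

\subsection{The limiting space}

Any increasing sequence of integers thus has a subsequence along which $D_n$ converges
in distribution to a random continuous function $d_\infty$. From now on, $n$ runs along
this subsequence. By Skorokhod's theorem, we may assume that $D_n\to d_\infty$
uniformly, almost surely. Then
\begin{equation}\label{conv}
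\sup_{s,t\in[0,1]}\Big|\frac{d(\lfloor2ns\rfloor,\lfloor2nt\rfloor)}{\gamma n^{1/4}}
-d_\infty(s,t)\Big|\longrightarrow0 ,
\end{equation}
so $d_\infty$ is a pseudo-metric. Let $\q_\infty$ be the quotient of $[0,1]$ by the
relation $d_\infty=0$, and $\pi$ the projection. Since $\pi$ is continuous,
$(\q_\infty,d_\infty)$ is compact.

The pairs $(\t_n(\lfloor2ns\rfloor),\pi(s))$, $s\in[0,1]$, form a correspondence between
the rescaled space $V(\q_n)\setminus\{v_\bullet\}$ and $\q_\infty$, whose distortion is
the left side of \eqref{conv}. The Gromov-Hausdorff distance is at most half this
distortion \cite[Theorem~7.3.25]{BBI}, and putting $v_\bullet$ back changes it by at
most $1/(\gamma n^{1/4})$. This proves the first assertion of Theorem~\ref{main}.

By a further extraction, every subsequential limit of the rescaled quadrangulations has
the law of a space $(\q_\infty,d_\infty)$ built in this way. It remains to find the
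dimension of such a space.

\subsection{Hausdorff dimension of the limiting space}

\subsubsection*{Upper bound}

By \eqref{holder} and Fatou's lemma, $\|d_\infty\|_\beta$ is almost surely finite. As
$d_\infty(s,t)\le\|d_\infty\|_\beta\,|s-t|^\beta$, the space $\q_\infty$ is a
$\beta$-H\"older image of $[0,1]$, and its dimension is at most $1/\beta$. Letting
$\beta\uparrow1/4$ along a sequence gives $\dim_H\q_\infty\le4$ almost surely.

\subsubsection*{Lower bound}

Fix $1<\kappa<4$, and let $\rho$ be the distance on the circle $\R/\Z$. For
$0<\eps\le1/2$, consider the open set
\[
B_\eps:=\big\{s\in[0,1]\,:\ \text{there is $t\in[0,1]$ with }
\rho(s,t)>\eps^\kappa\text{ and }d_\infty(s,t)<\eps\big\}.
\]
Take $m:=\lfloor n\eps^\kappa\rfloor$ and $r:=\eps\gamma n^{1/4}$. Call a corner $i$
\emph{bad} if $d(i,j)<r$ for some corner $j$ outside $\ent{i-m}{i+m}$. This property
depends only on $D_n$. By Lemma~\ref{dist}(ii), a bad corner is not $(m,r)$-trapped, so
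the expected proportion of bad corners is at most $\E_g[U_{m,r}]$. By \eqref{conv}, if
$s\in B_\eps$ then $\lfloor2ns\rfloor$ is bad for all large $n$. Fatou's lemma and
Proposition~\ref{genus} now give
\[
\E\big[\Leb(B_\eps)\big]\le\liminf_n\E_g[U_{m,r}]
\le K\big(\eps^{(4-\kappa)/16}+\eps^\kappa\big).
\]
This is summable along $\eps=2^{-k}$. Almost surely, there is thus an integer $k_0\ge1$
such that the set $\Gamma:=[0,1]\setminus\bigcup_{k\ge k_0}B_{2^{-k}}$ has Lebesgue
measure at least $1/2$.

Let $Y\subset\q_\infty$ have diameter $\delta<2^{-k_0}$ and contain $\pi(s)$ for some
$s\in\Gamma$. For every $k\ge k_0$ with $2^{-k}>\delta$, all points of $\pi^{-1}(Y)$ are
within $\rho$-distance $2^{-k\kappa}$ of $s$, because $s\notin B_{2^{-k}}$. So
$\pi^{-1}(Y)$ has outer measure at most $2(2\delta)^\kappa$. If $(Y_i)$ is a countable
cover of $\q_\infty$ by sets of diameter less than $2^{-k_0}$, the preimages of those
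that meet $\pi(\Gamma)$ cover $\Gamma$, and hence
\[
2^{1+\kappa}\sum_i(\operatorname{diam}Y_i)^\kappa\ge\Leb(\Gamma)\ge\frac12 .
\]
Therefore $\dim_H\q_\infty\ge\kappa$ almost surely. Letting $\kappa\uparrow4$ along a
sequence completes the proof of Theorem~\ref{main}.\qed

\end{document}
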